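# A direct proof that partial learnability of structures is the Σ₂-antichain condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Cipriani, Jain, San Mauro and Stephan proved that a countable family of structures is partially learnable if and only if its infinitary Σ₂-theories form an antichain. Their proof uses the characterization of explanatory learning in both directions. We give a short proof from the definitions. An antichain is a family in which each member is isolated by a Π₂ sentence, and such sentences translate directly into partial learners and back. We also derive their characterizations of the criteria at the Σ₁ level. No outside result is used.

## 1. The theorem and its background

### Definitions

We work in the setting of [1]. Structures have domain $\mathbb N$ and a fixed finite relational signature, with equality. Let $\mathfrak K=\{A_i:i\in I\}$, where $\emptyset\ne I\subseteq\mathbb N$, be a family of pairwise nonisomorphic structures. Write $S|s$ for the substructure of $S$ on $\{0,\dots,s\}$.

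A *learner* is any function $M$ from structures with domains of the form $\{0,\dots,s\}$ to $I\cup\{?\}$. Its output on $S$ at stage $s$ is $M(S|s)$. A learner defined only on fragments of copies of members of $\mathfrak K$ is extended by the value "?".

The learner *partially learns* $\mathfrak K$ if, for every $j$ and on every copy of $A_j$, it outputs $j$ infinitely often and every other index finitely often. As in [1], "?" may occur infinitely often. Remark 3 shows that this convention is immaterial.

A $\Sigma_1$ formula is a countable disjunction of formulas $\exists\bar y\,\theta$ with $\theta$ finitary and quantifier-free. A $\Pi_2$ formula is a countable conjunction of formulas $\forall\bar x\,\theta$ with $\theta$ in $\Sigma_1$. Quantifier blocks may be empty. Up to equivalence, the negations of these formulas are the $\Pi_1$ and $\Sigma_2$ formulas, respectively.

Let $\mathrm{Th}_n(A)$ be the set of $\Sigma_n$ sentences true in $A$. The family is a *$\Sigma_n$-antichain* if $\mathrm{Th}_n(A_j)\not\subseteq\mathrm{Th}_n(A_i)$ whenever $i\ne j$. A sentence *isolates* $A_i$ if it is true in $A_i$ and false in every other member of $\mathfrak K$.

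**Theorem 1.** *The following are equivalent.*

- (a) *$\mathfrak K$ is partially learnable.*
- (b) *$\mathfrak K$ is a $\Sigma_2$-antichain.*
- (c) *Each member of $\mathfrak K$ is isolated by a $\Pi_2$ sentence.*

### Previous work

The equivalence (a)⇔(b) is [1, Theorem 4.2]. It is the one characterization proved there at the $\Sigma_2$ level, and I take it as the main theorem. The four characterizations proved there at the $\Sigma_1$ level are covered in Section 3.

The only earlier proof of (a)⇔(b) that I know is the one in [1]. It relies on *explanatory* (Ex) learning, in which the outputs must converge to the correct index. Bazhenov, Fokina and San Mauro [2, Theorem 3.1] showed that a family is Ex-learnable exactly when each member is isolated by a $\Sigma_2$ sentence. Their proof uses Turing computable embeddings and the Pullback Theorem of [3]. Martin and Osherson [4] had proved a similar result. The recent treatment in [5] sketches the direct passage from sentences to Ex-learners and cites [2] for the converse.

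Written out in full, the proof in [1] consists of four constructions:

1. from a partial learner to an Ex-learner for each pair of structures;
2. from an Ex-learner to $\Sigma_2$ sentences, by [2];
3. from $\Sigma_2$ sentences to an Ex-learner for each pair, by [2];
4. from all these Ex-learners to one partial learner, by comparing their output counts.

All four remain even if the proof in [2] is replaced by an elementary one.

### What is new

The contribution is the proof through condition (c). Since $\Pi_2$ is closed under countable conjunction, the passage from pairs to the whole family takes one line when it is done with sentences. What remains is one explicit sentence and one learning rule. The proof needs no Ex-learning, no auxiliary learners and no pullback theorem. It also gives a characterization for computable learners (Remark 4).

The individual devices are classical. Sentence (2) below is a Vaught transform [6] written out by hand. Its verification is the Baire category argument familiar from locking sequences [7]. Outputting a hypothesis once more for each test it passes is the usual device of partial learning [8], and it also appears in [1]. For the general link between $\Pi^0_2$ conditions and limiting behaviour, see [9].

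## 2. Proof of Theorem 1

**Notation.** For an injective tuple $\bar a=(a_0,\dots,a_s)$ in $A$, let $A[\bar a]$ be the structure on $\{0,\dots,s\}$ for which $k\mapsto a_k$ is an embedding into $A$. An *enumeration* is a bijection $a:\mathbb N\to\mathbb N$. It defines in the same way a copy $A[a]$ of $A$, with $A[a]|s=A[a_0,\dots,a_s]$. Every injective tuple extends to an enumeration.

Given a learner $M$, let $M_i(x_0,\dots,x_s)$ be the disjunction of the complete quantifier-free diagrams of the finitely many structures $F$ on $\{0,\dots,s\}$ with $M(F)=i$. This formula is quantifier-free, and

$$A\models M_i(\bar a)\iff \bar a\text{ is injective and }M(A[\bar a])=i.\tag{1}$$

**(b)⇔(c).** Suppose that for $j\neq i$ the $\Sigma_2$ sentence $\varphi_{ji}$ is true in $A_j$ and false in $A_i$. Then the $\Pi_2$ sentence $\bigwedge_{j\ne i}\neg\varphi_{ji}$ isolates $A_i$. Conversely, if a $\Pi_2$ sentence isolates $A_i$, its negation lies in $\mathrm{Th}_2(A_j)\setminus\mathrm{Th}_2(A_i)$ for every $j\ne i$.

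**(a)⇒(c).** Let $M$ partially learn $\mathfrak K$. Let $\psi_i$ be the $\Pi_2$ sentence saying that *every injective tuple extends to a tuple satisfying $M_i$*:

$$\psi_i:=\bigwedge_{n\ge1}\forall x_1\dots x_n\Big(\bigvee_{k<l}x_k=x_l\ \vee\ \bigvee_{m\ge0}\exists y_1\dots y_m\,M_i(\bar x,\bar y)\Big).\tag{2}$$

Extend any injective tuple of $A_i$ to an enumeration $a$. On the copy $A_i[a]$, the learner outputs $i$ at arbitrarily late stages. By (1), arbitrarily long initial segments of $a$ satisfy $M_i$. Hence $A_i\models\psi_i$.

Now suppose that $A_j\models\psi_i$. Build an enumeration $a$ by alternating two steps: append the least unused element, then extend to a tuple satisfying $M_i$ in $A_j$. By (1), $M$ outputs $i$ infinitely often on the copy $A_j[a]$. Hence $j=i$.

**(c)⇒(a).** Let $\psi_i=\bigwedge_k\forall\bar x\,\theta_{ik}(\bar x)$ isolate $A_i$, with each $\theta_{ik}$ in $\Sigma_1$. List all instances $\theta_{ik}(\bar a)$, over all $k$ and all tuples $\bar a$ of natural numbers, as
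$$R_{i,0},\ R_{i,1},\ R_{i,2},\ \dots,$$
padding with $0=0$ if necessary. Then $S\models\psi_i$ exactly when every $R_{i,n}$ holds in $S$.

Each instance is existential. So an instance true in $S$ holds in $S|s$ for all large $s$, and an instance false in $S$ holds in no $S|s$. Here an instance counts as false in $S|s$ if one of its parameters exceeds $s$.

Assign each stage to an index in $I$ so that every index gets infinitely many stages. Use the following rule.

> At a stage $s$ assigned to $i$, let $n$ be the number of times $i$ has been output before. Output $i$ if $S|s\models R_{i,n}$, and "?" otherwise.

The earlier outputs are determined by $S|s$, so this defines a learner. If some $R_{i,n}$ fails in $S$, the number of outputs of $i$ never exceeds $n$. If every $R_{i,n}$ holds in $S$, that number cannot stay at any value $n$ forever. Thus $i$ is output infinitely often exactly when $S\models\psi_i$. On a copy of $A_j$, this happens exactly when $i=j$. ∎

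## 3. The characterizations at the Σ₁ level

For completeness, we prove the other syntactic characterizations established in [1]: Theorems 3.1, 3.4, 3.7 and 3.15, together with Proposition 3.13. The original proofs of these are already elementary, and the arguments below share their ideas. The gain is that a single sentence gives necessity in (i)–(iii). Part (iv) is also proved in [10].

The criteria are as follows. The first four conditions must hold for every $j$ and on every copy of $A_j$.

- **Fin:** the learner outputs "?" for finitely many stages and then $j$ forever.
- **co:** the set of outputs is $(I\setminus\{j\})\cup\{?\}$.
- **nUs** (non-U-shaped): the learner converges to $j$ and never abandons $j$.
- **Dec** (decisive): the learner converges to $j$ and never returns to an abandoned index.
- **$E_{range}$:** there is a continuous map $\Gamma$ from the copies of members of $\mathfrak K$ to $\mathbb N^{\mathbb N}$ such that $S\cong T$ if and only if $\Gamma(S)$ and $\Gamma(T)$ have the same range.

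The family is a *$\Sigma_1$-partial order* if the theories $\mathrm{Th}_1(A_i)$ are pairwise distinct. It is *solid* if, in addition, each $\mathrm{Th}_1(A_i)$ contains a sentence that lies in no $\mathrm{Th}_1(A_j)\subsetneq\mathrm{Th}_1(A_i)$.

**Theorem 2** ([1]).

- (i) *$\mathfrak K$ is Fin-learnable iff each member is isolated by a $\Sigma_1$ sentence.*
- (ii) *$\mathfrak K$ is co-learnable iff it is a $\Sigma_1$-antichain.*
- (iii) *$\mathfrak K$ is nUs-learnable iff it is Dec-learnable iff it is a solid $\Sigma_1$-partial order.*
- (iv) *$\mathfrak K$ is $E_{range}$-learnable iff it is a $\Sigma_1$-partial order.*

*Proof.* Let $\mathrm{Age}(A)$ be the set of all structures $A[\bar a]$ with $\bar a$ an injective tuple. Since such tuples extend to enumerations, this is also the set of all $S|s$ with $S\cong A$. We have
$$\mathrm{Th}_1(A)\subseteq\mathrm{Th}_1(B)\iff\mathrm{Age}(A)\subseteq\mathrm{Age}(B).\tag{3}$$
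Indeed, for finite $F$ the statement "$F$ embeds" is a $\Sigma_1$ sentence. Conversely, a $\Sigma_1$ sentence true in $A$ is true in some $A|s$, and hence in every structure into which $A|s$ embeds.

For a learner $M$, put $\sigma_i:=\bigvee_s\exists x_0\dots x_s\,M_i(\bar x)$. By (1), this $\Sigma_1$ sentence holds in $A$ exactly when $M$ outputs $i$ at some stage on some copy of $A$.

**(i)** If $M$ is a Fin-learner, then $\sigma_i$ isolates $A_i$. Conversely, let $\Sigma_1$ sentences $\varphi_i$ isolate the $A_i$. Output the least $i$ with $S|s\models\varphi_i$, or "?" if there is none. On a copy of $A_j$, only $\varphi_j$ can become true. It eventually does, and it then stays true.

**(ii)** By the argument for (b)⇔(c), $\mathfrak K$ is a $\Sigma_1$-antichain exactly when each $A_i$ is isolated by a $\Pi_1$ sentence $\psi_i$. Given a co-learner, take $\psi_i=\neg\sigma_i$. Conversely, given the $\psi_i$, assign stages to indices as before. At a stage $s>0$ assigned to $i$, output $i$ if $S|s\models\neg\psi_i$. In all other cases output "?". Then $i$ is output at some stage exactly when $S\not\models\psi_i$.

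**(iii)** By (3), being a solid $\Sigma_1$-partial order is equivalent to the following form of Angluin's tell-tale condition [11]:

> (∗) For each $i$ there is $\varphi_i\in\mathrm{Th}_1(A_i)$ such that $A_j\models\varphi_i$ and $\mathrm{Age}(A_j)\subseteq\mathrm{Age}(A_i)$ together imply $j=i$.

Every Dec-learner is a nUs-learner. Given a nUs-learner $M$, take $\varphi_i=\sigma_i$, which holds in $A_i$. Suppose that $A_j\models\sigma_i$ with $j\ne i$. On some copy $S$ of $A_j$, the learner outputs $i$ and then, at a later stage $t$, outputs $j$. No copy of $A_i$ can begin with $S|t$, because $M$ would abandon the correct index on it. So $\mathrm{Age}(A_j)\not\subseteq\mathrm{Age}(A_i)$, which proves (∗).

Now assume (∗). Call $i$ *active* at stage $s$ if $S|s\models\varphi_i$ and $S|s\in\mathrm{Age}(A_i)$. The first condition stays true once it is true, and the second stays false once it is false. So the stages at which $i$ is active form an interval. On a copy of $A_j$, by (∗), this interval is infinite exactly when $i=j$.

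Let the learner repeat its previous output if that output is an active index. Otherwise it outputs the least active index, or "?" if there is none. It never returns to an abandoned index. From some stage on, $j$ is active and no smaller index is. Any wrong output held then is eventually replaced by $j$, which is kept forever. So this is a Dec-learner.

**(iv)** Suppose the ages are distinct. List all injective tuples as $\bar a_0,\bar a_1,\dots$, and let $\Gamma(S)(k)$ be a numerical code for $S[\bar a_k]$. Then $\Gamma$ is continuous, and the range of $\Gamma(S)$ is the set of codes of $\mathrm{Age}(S)$.

Conversely, let $\Gamma$ witness $E_{range}$-learnability, and suppose that $\mathrm{Age}(A_i)=\mathrm{Age}(A_j)$. By continuity, each value $\Gamma(A_i)(k)$ is determined by some $A_i|s$. That fragment also begins a copy of $A_j$. So the range of $\Gamma(A_i)$ is contained in that of $\Gamma(A_j)$. By symmetry the ranges are equal, and $i=j$. Together with (3), this proves (iv). ∎

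The characterizations of $Id$- and $E_{set}$-learning, which [1] quotes from other papers, are not treated here.

## 4. Two consequences of the proof

**Remark 3 (question marks and finite families).** Given a partial learner, replace each "?" by the most recent index output, or by $\min I$ if there is none. Each wrong index still occurs finitely often, because the correct index is output infinitely often and so ends every run of repetitions. Hence Theorem 1 also holds if "?" is forbidden.

If $\mathfrak K$ is finite, the modified learner converges. So a finite family is Ex-learnable exactly when it is a $\Sigma_2$-antichain. For pairs, this is the case of [2] on which the original proof relies. Here it is a consequence of Theorem 1.

**Remark 4 (computable learners).** Let $I$ be $\mathbb N$ or finite, and let $X$ be an oracle. Then *$\mathfrak K$ has an $X$-computable partial learner if and only if its members are isolated by uniformly $X$-computable $\Pi_2$ sentences*. The latter means that all the conjunctions and disjunctions are uniformly $X$-computably enumerable.

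For necessity, sentence (2) is obtained effectively from $M$ and $i$. For sufficiency, generate the lists $R_{i,n}$ computably in $X$, padding with $0=0$ while waiting. At stage $s$, test only those disjuncts of $R_{i,n}$ that are enumerated within $s$ steps. A true instance passes this test at all large stages, and a false instance never passes. These are the only properties of the test used in (c)⇒(a).

## References

1. N. Bazhenov, V. Cipriani, S. Jain, L. San Mauro, F. Stephan, *Classifying different criteria for learning algebraic structures*, Ann. Pure Appl. Logic 177 (2026), 103648. Theorem numbers and descriptions of proofs refer to arXiv:2410.22933.
2. N. Bazhenov, E. Fokina, L. San Mauro, *Learning families of algebraic structures from informant*, Inform. and Comput. 275 (2020), 104590; arXiv:1905.01601.
3. J. F. Knight, S. Miller, M. Vanden Boom, *Turing computable embeddings*, J. Symbolic Logic 72 (2007), 901–918.
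4. E. Martin, D. Osherson, *Elements of Scientific Inquiry*, MIT Press, 1998.
5. V. Cipriani, D. Rossegger, *Uniformity in learning structures*, arXiv:2512.01867.
6. R. Vaught, *Invariant sets in topology and logic*, Fund. Math. 82 (1974), 269–294.
7. L. Blum, M. Blum, *Toward a mathematical theory of inductive inference*, Inform. and Control 28 (1975), 125–155.
8. D. Osherson, M. Stob, S. Weinstein, *Systems That Learn*, MIT Press, 1986.
9. K. T. Kelly, *The Logic of Reliable Inquiry*, Oxford University Press, 1996.
10. V. Cipriani, A. Marcone, L. San Mauro, *On the learning power of Friedman–Stanley jumps*, arXiv:2501.12846.
11. D. Angluin, *Inductive inference of formal languages from positive data*, Inform. and Control 45 (1980), 117–135.
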